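\documentclass[12pt]{article}

\usepackage[top=1.5in, bottom=1.5in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\st}{\mathrm{St}^\mathrm{p}}
\newcommand{\stab}{\mathrm{St}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\p}{\mathrm{p}}

\begin{document}
\title{Characters on weakly branch groups and averaging over conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Dudko and Grigorchuk used the invariant random subgroups of Bencs and T\'oth to construct a continuum of characters on every weakly branch group, and proved them indecomposable when the group is branch. They also found a continuum of these random subgroups sharing one indecomposable character. We give a short proof of both statements which needs only Haar measure, Fubini's theorem and the Cauchy--Schwarz inequality. It yields indecomposability for all weakly branch groups. Consequently, every countable amenable weakly branch group has a continuum of pairwise not quasi-equivalent embeddings into the hyperfinite II$_1$ factor.
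\end{abstract}

\section{Introduction.}
This note has two aims. One is to give an elementary proof of the main theorem of Dudko and Grigorchuk \cite{DG23}, which concerns characters of groups acting on a regular rooted tree. The other is to remove from that theorem the assumption that the group is branch.

If a group acts on a probability space preserving the measure, then the measure of the set of fixed points is a character. Vershik \cite{V11} raised the question of when this character is indecomposable. Dudko and Grigorchuk \cite{DG18} showed that it is so for ergodic perfectly non-free actions, and obtained infinitely many indecomposable characters on each countable branch group (for this class of groups see \cite{Gr00}). Bencs and T\'oth \cite{BT} constructed a continuum of ergodic invariant random subgroups (IRS's) of each countable weakly branch group, by taking pointwise stabilizers of Haar-random translates of closed subsets of the boundary. The theorem of \cite{DG23} is about the characters attached to these IRS's.

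The only earlier proof known to us is the original one. There indecomposability is obtained by verifying perfect non-freeness with the help of Rokhlin's theorem on bases, and then identifying the algebra generated by the groupoid representation with the factor of the orbit equivalence relation. The characters are told apart by a separate injectivity theorem, which relies on a measure estimate for random closed sets and on the proof in \cite{DG18} that the boundary action is absolutely non-free.

We use none of these tools. For indecomposability, we apply the Cauchy--Schwarz inequality to an average of finitely many conjugates of one element, and evaluate the resulting bound by computing the atoms of a single random set. To tell the characters apart, we arrange the closed sets in a chain indexed by the real numbers. The characters are then monotone along the chain, and one element of a rigid stabilizer separates any two of them.

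Several ingredients are borrowed. The closed sets are those of \cite{DG23}, up to the choice of parameters, and so is the computation of their stabilizers. Testing indecomposability by averaging over conjugates is a classical idea. It underlies the functional equation for characters of compact groups, and is akin to the methods of Thoma \cite{Thoma} and Vershik--Kerov \cite{VK81} for $S(\infty)$. The hypothesis of our criterion is modelled on Mackey's condition for irreducibility of a quasi-regular representation \cite{Mackey}. Infinite orbits of rigid stabilizers are played against finiteness of a norm or of a measure in \cite{DG18} and \cite{Zheng} as well.

Section \ref{SecPrelim} contains the definitions and, in Subsection \ref{SubsecMain}, the statements. The main theorem is proved in Sections \ref{SecIndec} and \ref{SecMainProof}. The last two sections are not needed for it. They treat two other results of \cite{DG23}: Section \ref{SecInj} gives a short proof of the injectivity theorem, and Section \ref{SecEmb} extends the embedding theorem to weakly branch groups.

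\section{Preliminaries.}\label{SecPrelim}
\subsection{Weakly branch groups.}
Fix $d\geqslant 2$ and let $T$ be the rooted tree of finite words over $\{0,\ldots,d-1\}$. The words of length $n$ form the level $V_n$, and the infinite words form the boundary $\partial T$. The cylinders $\partial T_v$, consisting of the infinite words with prefix $v$, are a base of clopen sets in $\partial T$. For $G<\aut(T)$, the rigid stabilizer $\rist_G(v)$ consists of the elements of $G$ fixing every point outside $\partial T_v$.
\begin{Def}
A group $G<\aut(T)$ is \emph{weakly branch} if it is transitive on every level and all the groups $\rist_G(v)$ are nontrivial. It is \emph{branch} if, moreover, $\prod_{v\in V_n}\rist_G(v)$ has finite index in $G$ for all $n$.
\end{Def}
\noindent We need one well-known property of these groups.
\begin{Lm}\label{LmOrbit}
If $G$ is weakly branch and $y\in\partial T_v$, then the orbit $\rist_G(v)y$ is infinite.
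\end{Lm}
\begin{proof}
Let $w$ be any prefix of $y$ extending $v$. A nontrivial $g\in\rist_G(w)$ moves some descendant $u$ of $w$. Choose $h\in G$ such that $hu$ is a prefix of $y$. Then $hw=w$, so $hgh^{-1}$ belongs to $\rist_G(w)<\rist_G(v)$, and it sends $y$ to a different point of $\partial T_w$. Since $w$ can be arbitrarily long, the orbit of $y$ accumulates at $y$.
\end{proof}

\subsection{Random translates of closed sets.}
Let $\overline G$ be the closure of $G$ in the profinite group $\aut(T)$, and let $\lambda$ be its Haar probability measure. This measure is invariant on both sides and is positive on non-empty open sets. The groups $G$ and $\overline G$ induce the same permutations of each level.

For a closed set $C\subset\partial T$ define its \emph{class} $[C]=\{kC:k\in\overline G\}$, and let $V_n(C)$ be the set of prefixes of length $n$ of points of $C$. For closed sets, $B\subset C$ if and only if $V_n(B)\subset V_n(C)$ for all $n$. Since $V_n(kC)=kV_n(C)$ has as many elements as $V_n(C)$,
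\begin{equation}\label{EqNoNesting}
B\in[C]\;\text{ and }\;B\subset C\quad\Longrightarrow\quad B=C.
\end{equation}
Put $\stab(C)=\{g\in G:gC=C\}$ and $\st(C)=\{g\in G:g|_C=\id\}$. Following \cite{BT} and \cite{DG23}, denote by $\mu_{[C]}$ and $\mu^\p_{[C]}$ the images of $\lambda$ under the maps $k\mapsto\stab(kC)$ and $k\mapsto\st(kC)$. We regard them as defined on all sets of subgroups with Borel preimage, so that $G$ need not be countable. They are invariant under conjugation by $G$. For a fixed $g$, the conditions $g\in\stab(kC)$ and $g\in\st(kC)$ are closed in $k$. Hence for countable $G$ both measures are Borel, that is, they are IRS's in the usual sense.

\subsection{The associated characters.}
\begin{Def}
A \emph{character} on $G$ is a positive semi-definite function $\phi:G\to\mathbb C$ which is constant on conjugacy classes and satisfies $\phi(e)=1$. It is \emph{indecomposable} if an equality $\phi=\alpha\phi_1+(1-\alpha)\phi_2$, with characters $\phi_1,\phi_2$ and $0<\alpha<1$, forces $\phi_1=\phi_2$.
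\end{Def}
\noindent We keep the notation of \cite{DG23}:
\begin{align*}
\psi_C(g)&=\mu_{[C]}(\{H:g\in H\})=\lambda(\{k:gkC=kC\}),\\
\psi^\p_C(g)&=\mu^\p_{[C]}(\{H:g\in H\})=\lambda(\{k:g|_{kC}=\id\}),\\
\chi^\p_C(g)&=\mu^\p_{[C]}(\{H:gHg^{-1}=H\})=\lambda(\{k:\st(gkC)=\st(kC)\}).
\end{align*}
The first two functions are characters, being conjugation invariant averages of indicators of subgroups. If $G$ is weakly branch and $B$ is closed, then by Lemma \ref{LmOrbit} the group $\st(B)$ has no fixed point outside $B$. Thus $\st(B)$ determines $B$, and
\begin{equation}\label{EqChiPsi}
\chi^\p_C=\psi_C.
\end{equation}

\subsection{The main results.}\label{SubsecMain}
We begin with a criterion which holds for any group of automorphisms of $T$.
\begin{Prop}\label{PropCriterion}
Let $G<\aut(T)$ and let $C\subset\partial T$ be closed. If every $B\in[C]$ other than $C$ has an infinite orbit under $\stab(C)$, then $\psi_C$ is indecomposable.
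\end{Prop}
\begin{Co}\label{CoIsolated}
If $G$ is weakly branch and the isolated points of a closed set $C$ are dense in $C$, then $\psi_C$ is indecomposable.
\end{Co}
\noindent The next statement is the main theorem of \cite{DG23}, with a stronger second part.
\begin{Th}\label{ThMain}
Let $G<\aut(T)$ be weakly branch.
\begin{itemize}
\item[$1.$] There is a family $\mathfrak C_1$ of $2^{\aleph_0}$ classes $[C]$ which all have the same IRS $\mu_{[C]}$, and hence the same character $\chi_C^\p=\psi_C$. This character is indecomposable.
\item[$2.$] There is a family $\mathfrak C_2$ of $2^{\aleph_0}$ classes $[C]$ whose characters $\chi^\p_C=\psi_C$ are pairwise distinct and indecomposable.
\end{itemize}
\end{Th}
\noindent A continuum of indecomposable characters on every weakly branch group is announced in \cite{DG23}, but the theorem proved there gives indecomposability in part 2 for branch groups only.

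The injectivity theorem of \cite{DG23} is no longer a step towards Theorem \ref{ThMain}. We reprove it because it too follows quickly from Lemma \ref{LmOrbit}.
\begin{Th}\label{ThInj}
If $G$ is weakly branch and $C,D\subset\partial T$ are closed sets with $[C]\neq[D]$, then $\psi^\p_C\neq\psi^\p_D$.
\end{Th}

\section{On indecomposability of $\psi_C$.}\label{SecIndec}
\subsection{The proof of Proposition \ref{PropCriterion}.}
Fix $g\in G$ and consider the random set
$$Y(k)=k^{-1}gkC\in[C],\qquad k\in\overline G.$$
It equals $C$ with probability $\psi_C(g)$. For $h\in\stab(C)$ we have $Y(kh^{-1})=hY(k)$, so the distribution of $Y$ is invariant under $\stab(C)$. Any value $B\neq C$ has an infinite orbit, and is therefore taken with probability zero. By Fubini's theorem, two independent copies of $Y$ coincide with probability $\psi_C(g)^2$. The event that they coincide is the decreasing intersection of the clopen events that they agree on level $n$. Hence
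\begin{equation}\label{EqPn}
p_n:=(\lambda\times\lambda)\big(\{(k,l):V_n(Y(k))=V_n(Y(l))\}\big)\longrightarrow\psi_C(g)^2.
\end{equation}

Fix $n$. Choose $r_1,\ldots,r_N\in G$, one for each permutation of $V_n$ induced by $\overline G$, and put $g_i=r_i^{-1}gr_i$. Since $Y(r_ik)=k^{-1}g_ikC$, we have
$$\psi_C(g_j^{-1}g_i)=\lambda(\{k:Y(r_ik)=Y(r_jk)\}).$$
The set $V_n(Y(l))$ depends only on the permutation of $V_n$ induced by $l$, and under $\lambda$ the $N$ permutations are equally likely. For any fixed $k$, the elements $r_1k,\ldots,r_Nk$ induce each of them exactly once. So $V_n(Y(r_ik))=V_n(Y(r_jk))$ for exactly $p_nN^2$ pairs $(i,j)$, and $Y(r_ik)=Y(r_jk)$ for at most that many. Integrating over $k$ gives
\begin{equation}\label{EqUpper}
\frac1{N^2}\sum_{i,j}\psi_C(g_j^{-1}g_i)\leqslant p_n.
\end{equation}

Any character $\phi$ defines a positive semi-definite Hermitian form on $\mathbb C[G]$ by $\langle a,b\rangle=\phi(b^{-1}a)$, $a,b\in G$. As $\phi(g_i)=\phi(g)$, the Cauchy--Schwarz inequality for the vectors $\frac1N\sum_ig_i$ and $e$ reads
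\begin{equation}\label{EqLower}
|\phi(g)|^2\leqslant\frac1{N^2}\sum_{i,j}\phi(g_j^{-1}g_i).
\end{equation}
Now let $\psi_C=\alpha\phi_1+(1-\alpha)\phi_2$, with characters $\phi_1,\phi_2$ and $0<\alpha<1$. Applying \eqref{EqLower} to $\phi_1$ and $\phi_2$ and then using \eqref{EqUpper}, we get
\begin{align*}
\alpha(1-\alpha)|\phi_1(g)-\phi_2(g)|^2&=\alpha|\phi_1(g)|^2+(1-\alpha)|\phi_2(g)|^2-\psi_C(g)^2\\
&\leqslant p_n-\psi_C(g)^2.
\end{align*}
By \eqref{EqPn} the last expression tends to zero. Thus $\phi_1(g)=\phi_2(g)$ for every $g\in G$.\qed

\subsection{The proof of Corollary \ref{CoIsolated}.}
Let $B\in[C]$, $B\neq C$. The set $B\setminus C$ is open in $B$, and it is non-empty by \eqref{EqNoNesting}. Since $B$ is homeomorphic to $C$, this set contains an isolated point $y$ of $B$. Choose a vertex $v$ with $\partial T_v\cap C=\varnothing$ and $\partial T_v\cap B=\{y\}$. Every $h\in\rist_G(v)$ belongs to $\stab(C)$ and satisfies $\partial T_v\cap hB=\{hy\}$. By Lemma \ref{LmOrbit} there are infinitely many such sets $hB$, so Proposition \ref{PropCriterion} applies.\qed

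\section{Two chains of closed sets: the proof of Theorem \ref{ThMain}.}\label{SecMainProof}
By \eqref{EqChiPsi} it is enough to consider the characters $\psi_C$. Let $x=000\ldots$, and for $n\geqslant0$ let $\Sigma_n$ be the set of infinite words which begin with exactly $n$ zeros. These non-empty clopen sets partition $\partial T\setminus\{x\}$, and every neighborhood of $x$ contains all but finitely many of them. An automorphism fixing $x$ preserves each $\Sigma_n$.

List the rational numbers as $q_0,q_1,\ldots$ and consider the Dedekind cuts
$$S_t=\{n:q_n<t\},\qquad t\in\mathbb R.$$
Each $S_t$ is infinite and has infinite complement, and $S_s\subsetneq S_t$ for $s<t$.

\subsection{Part $1)$.}
Put $A_t=\{x\}\cup\bigcup_{n\in S_t}\Sigma_n$. This set is closed, and $x$ is its only non-interior point. Hence for $k\in\overline G$ and $s,t\in\mathbb R$,
$$kA_s=A_t\quad\Longrightarrow\quad kx=x\quad\Longrightarrow\quad kA_s=A_s.$$
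For $s\neq t$ this shows that $[A_s]\neq[A_t]$. For $s=t$ it shows that $A_t$ and $x$ have the same stabilizer in $\overline G$. Therefore $\stab(kA_t)=\stab(\{kx\})$ for all $k$, so $\mu_{[A_t]}=\mu_{[\{x\}]}$ and $\psi_{A_t}=\psi_{\{x\}}$. The latter character is indecomposable by Corollary \ref{CoIsolated}. Take $\mathfrak C_1=\{[A_t]:t\in\mathbb R\}$.

\subsection{Part $2)$.}\label{SubsecPart2}
Pick a point $x_n\in\Sigma_n$ for each $n$ and put $C_t=\{x\}\cup\{x_n:n\in S_t\}$. This set is closed, and $x$ is its only non-isolated point. By Corollary \ref{CoIsolated}, $\psi_{C_t}$ is indecomposable.

An automorphism preserving $C_t$ fixes $x$, so it preserves each $\Sigma_n$, and so it fixes $C_t$ pointwise. Thus
\begin{equation}\label{EqEt}
\psi_{C_t}(g)=\lambda(E_t(g)),\quad\text{where}\quad E_t(g)=\{k\in\overline G:g|_{kC_t}=\id\}.
\end{equation}
Let $s<t$. Then $E_t(g)\subset E_s(g)$ for all $g$. Choose a point $y\in C_t\setminus C_s$, a prefix $v$ of $y$ with $\partial T_v\cap C_s=\varnothing$ and, by Lemma \ref{LmOrbit}, an element $g\in\rist_G(v)$ moving $y$. The set
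$$\{k\in\overline G:kv=v,\;gky\neq ky\}$$
is open and contains $e$, so it has positive measure. For $k$ in this set, $g$ moves the point $ky\in kC_t$, and it fixes $kC_s$ pointwise because $kC_s$ misses $\partial T_v$. So the set lies in $E_s(g)\setminus E_t(g)$, and $\psi_{C_s}(g)>\psi_{C_t}(g)$. Taking $\mathfrak C_2=\{[C_t]:t\in\mathbb R\}$ completes the proof of Theorem \ref{ThMain}.\qed

\section{On the map $[C]\mapsto\psi^\p_C$: the proof of Theorem \ref{ThInj}.}\label{SecInj}
As in \cite{DG23}, we test the characters on elements which fix a clopen set pointwise. Here a suitable element is supplied by Fubini's theorem.

If $kC\subset D$ and $lD\subset C$ for some $k,l\in\overline G$, then $lkC\subset lD\subset C$, and \eqref{EqNoNesting} gives $lD=C$, contrary to $[C]\neq[D]$. By symmetry we may therefore assume that no member of $[C]$ is contained in $D$. The closed sets $\{k\in\overline G:V_n(kC)\subset V_n(D)\}$ decrease with $n$ and have empty intersection. By compactness one of them is empty. Fix the corresponding $n$, and let $L$ be the group generated by the subgroups $\rist_G(v)$, $v\in V_n\setminus V_n(D)$.

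The elements $k\in\overline G$ acting trivially on $V_n$ form a set of some measure $\delta>0$, and for such $k$ the group $L$ fixes $kD$ pointwise. Hence $\psi^\p_D\geqslant\delta$ on $L$.

By the choice of $n$ and Lemma \ref{LmOrbit}, every set $kC$ contains a point with infinite $L$-orbit. The pointwise stabilizer of $kC$ in the compact group $\overline L$ thus has infinite index, and so has Haar measure zero in $\overline L$. Fubini's theorem, applied to the closed set $\{(h,k)\in\overline L\times\overline G:h|_{kC}=\id\}$, yields an element $h\in\overline L$ which moves a point of $kC$ for $\lambda$-almost every $k$. Take $g_j\in L$ converging to $h$. A point moved by $h$ is moved by $g_j$ for all large $j$, so $\psi^\p_C(g_j)\to0$ by dominated convergence. For large $j$ we obtain $\psi^\p_C(g_j)<\delta\leqslant\psi^\p_D(g_j)$.\qed

\section{Embeddings into the hyperfinite factor.}\label{SecEmb}
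Let $\mathfrak R$ be the hyperfinite II$_1$ factor and $U(\mathfrak R)$ its unitary group. For branch groups the following consequence of Theorem \ref{ThMain} is due to Dudko and Grigorchuk \cite{DG23}.
\begin{Th}\label{ThEmb}
Let $G$ be a countable amenable weakly branch group. There are injective homomorphisms $\theta_t:G\to U(\mathfrak R)$, $t\in\mathbb R$, such that each $\theta_t(G)$ generates $\mathfrak R$, and $\beta\circ\theta_s\neq\theta_t$ whenever $s\neq t$ and $\beta\in\aut(\mathfrak R)$.
\end{Th}
\noindent The deduction uses two standard facts.
\begin{itemize}
\item[(a)] Every indecomposable character of a countable group has the form $\tr\circ\pi$, where $\pi$ is a unitary representation on a separable Hilbert space generating a finite factor, and $\tr$ is the unique normalized trace of this factor (see \cite[Chapter 11]{BH}). A finite factor is either a matrix algebra or of type II$_1$.
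\item[(b)] A II$_1$ factor generated by a unitary representation of a countable amenable group on a separable Hilbert space is isomorphic to $\mathfrak R$ (Connes \cite{Connes}).
\end{itemize}
\begin{proof}
Let $\pi_t$ and $\mathcal M_t$ be the representation and the factor given by (a) for the character $\psi_{C_t}$ of Subsection \ref{SubsecPart2}. An element $g\neq e$ moves some vertex $u$. The set $\{k\in\overline G:kx\in\partial T_u\}$ is open, non-empty and disjoint from $E_t(g)$. By \eqref{EqEt}, $\psi_{C_t}(g)<1$, so $\pi_t$ is injective.

Suppose that $\mathcal M_t$ is a matrix algebra. Then the closure of $\pi_t(G)$ is a compact group. Its Haar average is a projection $P$ with $\pi_t(g)P=P\pi_t(g)=P$ for all $g$. On this compact group $\tr$ is continuous and non-negative, and $\tr(\id)=1$, so $\tr(P)>0$. Being a nonzero central projection, $P$ equals $\id$. Then $\pi_t$ is trivial, a contradiction.

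By (b) there is an isomorphism $\mathcal M_t\to\mathfrak R$. Let $\theta_t$ be its composition with $\pi_t$. By uniqueness of the trace, $\tr\circ\beta\circ\theta_t=\psi_{C_t}$ for every $\beta\in\aut(\mathfrak R)$, and these characters are pairwise distinct.
\end{proof}

\end{document}
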